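\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\LL{\mathbb L}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\wt{\widetilde}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The moment problem for the $q$-Askey scheme in Sym]{The moment problem for the $q$-Askey scheme in the algebra of symmetric functions}
\author{Claude}
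\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Olshanski constructed $q$-Racah, big $q$-Jacobi, $q$-Meixner and Al-Salam--Carlitz symmetric functions for equal Macdonald parameters, and found orthogonality measures for the first family on a special set of parameters. We treat arbitrary $q,t\in(0,1)$ and prove that each of the four families has an orthogonality measure if and only if its explicit squared norms are nonnegative.

The $q$-Racah measure is unique and lives on point configurations generated by four lattice paths. For $t\ne q$, positivity forces a truncation, and the measure reduces to a finite big $q$-Jacobi ensemble of particles or holes. For $t=q$ there is exactly one further series. It is described by the spherical triangle inequalities, has no truncation, and consists of determinantal measures on four geometric progressions. We also prove that the big $q$-Jacobi measures converge in total variation to $q$-Meixner measures, and these to Al-Salam--Carlitz measures.
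\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

The $q$-Askey scheme \cite{KLS} orders the basic hypergeometric orthogonal polynomials by degeneration. Cuenca and Olshanski \cite{CO}, continuing \cite{O1}, found a part of it inside the algebra $\Sym$ of symmetric functions. They constructed four inhomogeneous bases linked by limits:
$$
\text{$q$-Racah}\ \to\ \text{big $q$-Jacobi}\ \to\ \text{$q$-Meixner}\ \to\ \text{Al-Salam--Carlitz}.
$$
Each basis is orthogonal with respect to a linear functional on $\Sym$. The central question is whether this functional is an integral against a probability measure.

The main theorem of \cite{CO} provides such a measure for the top family, under two restrictions. The Macdonald parameters are equal, $t=q$. The other parameters lie in an admissible set, on which all basis elements with more than $K$ columns have norm zero for some $K$. For the two lowest families, measures are announced in \cite{CO} without proof, and I do not know of a published proof. The authors expected that the condition $t=q$ could be dropped. Olshanski later dropped it for the big $q$-Jacobi family, in a range of parameters recalled in Section \ref{sect5}; see \cite[Theorem 7.1]{O2} and \cite{O3}.

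Here we determine exactly when a measure exists, for all four families and all $q,t\in(0,1)$. We also find out when the truncation can be avoided.

The algebraic part of the paper rests on the work of Okounkov \cite{Ok} and Rains \cite{R}. Our functions are a degeneration of Rains' lifted Koornwinder functions, and their formal orthogonality follows easily from known formulas. Continuation in $t^N$ is Rains' idea, and our particle--hole duality is akin to his symmetries of the lifted functions. Sorting parameters into series by the signs of the norms is modelled on the theory of $z$-measures; see \cite{O4}. For the use of Jacobi matrices in limits of determinantal measures, compare \cite{BO}.

\subsection{The functions and their moment problem}\label{sect1.2}

Fix $q,t\in(0,1)$. Let $\Y$ be the set of partitions and $P_\la$ the Macdonald symmetric functions \cite{Mac}. The \emph{content} of a box $\square=(i,j)$ is $w_\square=q^{j-1}t^{1-i}$. Set
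\begin{gather*}
(z)_\la=\prod_{\square\in\la}(1-zw_\square),\qquad \nabla_\la=\prod_{\square\in\la}w_\square,\qquad \pi_\la=P_\la(1,t,t^2,\dots),\\
C^-_\la(z)=\prod_{(i,j)\in\la}(1-zq^{\la_i-j}t^{\la'_j-i}),\qquad
C^+_\la(z)=\prod_{(i,j)\in\la}(1-zq^{\la_i+j-1}t^{2-\la'_j-i}).
\end{gather*}
Several arguments in $(\,\cdot\,)_\la$ indicate a product. With $\widehat\la=(2\la_1,2\la_1,2\la_2,2\la_2,\dots)$, put
$$
G_\la(\chi)=\frac{C^-_\la(q)\,C^+_\la(\chi/t)}{C^-_\la(t)\,C^+_\la(\chi/q)\,(\chi)_{\widehat\la}}.
$$

The $q$-Racah symmetric functions depend on nonzero numbers $a=(a_0,a_1,a_2,a_3)$ and $\ka$. Write
$$
u_{ij}=\ka a_ia_j,\qquad \chi=\ka^2a_0a_1a_2a_3 .
$$
We always assume \emph{regularity}: $\chi\ne q^{-m}t^n$ for all integers $m,n\ge0$. Then $G_\la(\chi)$ is finite and nonzero, and it is positive if $\chi<0$. The parameters are called \emph{real} if $\ka\in\R$ and the multiset $a$ is stable under complex conjugation. The setting of \cite{CO} is $t=q$, $\ka=-1$, $a_i=-s_i$, where regularity means $\chi\notin q^\Z$.

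In Section \ref{sect3} we construct a basis $\Phi_\la=P_\la+\text{lower degree terms}$ of $\Sym$. Its \emph{moment functional}, defined by $\E(\Phi_\la)=\de_{\la,\emptyset}$, satisfies
\begin{equation}\label{norm}
\E(\Phi_\la\Phi_\mu)=\de_{\la,\mu}h_\la,\qquad
h_\la=\Bigl(-\frac{\chi}{\ka t}\Bigr)^{|\la|}\nabla_\la\, G_\la(\chi)\prod_{0\le i<j\le3}(u_{ij})_\la .
\end{equation}

Regard symmetric functions as polynomials on $\R^\infty$, with the power sums $p_k$ as coordinates. An \emph{orthogonality measure} is a probability measure $M$ on $\R^\infty$ such that every $F\in\Sym$ is integrable and $\int F\,dM=\E(F)$. Nothing is assumed about its support.

A \emph{path} from $b\in\C\setminus\{0\}$ is a sequence that starts at $b$ and is generated by an infinite word in two letters. One letter multiplies the current point by $t$, and that point is then called a \emph{particle}. The other multiplies it by $q$, and that point is called a \emph{hole}. Let $\Om(b_1,\dots,b_m)$ be the set of multisets $X$ formed by the particles of $m$ paths from $b_1,\dots,b_m$. We identify $X$ with $(p_k(X))_{k\ge1}\in\C^\infty$. Then $\Om(b_1,\dots,b_m)$ is compact, being a continuous image of a space of words. If $\wt X$ is the multiset of holes, telescoping gives
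\begin{equation}\label{flow}
(1-t^k)\,p_k(X)+(1-q^k)\,p_k(\wt X)=b_1^k+\dots+b_m^k,\qquad k\ge1.
\end{equation}
For $t=q$, a path just splits $bq^{\Z_{\ge0}}$ into particles and holes.

\subsection{Structure of the paper and main theorems}

Section \ref{sect2} collects the known results that we use. Section \ref{sect3} constructs the basis $\{\Phi_\la\}$ and proves a duality between particles and holes. Section \ref{sect4} proves the main theorem.

\begin{theorem}\label{thmA}
Let the parameters $(a;\ka)$ be real and regular.

{\rm(i)} An orthogonality measure exists if and only if $h_\la\ge0$ for all $\la\in\Y$. It is then unique and carried by $\Om(a_0,a_1,a_2,a_3)$, and the $\Phi_\la$ with $h_\la>0$ form an orthogonal basis of its $L^2$ space.

{\rm(ii)} If all $h_\la\ge0$, then after a permutation of the $a_i$ one of the following holds.
\begin{itemize}
\item[(R)] $u_{01}=t^N$ with $N\in\Z_{\ge0}$. Almost surely $X=Y\sqcup a_0t^{\Z_{\ge0}}\sqcup a_1t^{\Z_{\ge0}}$, where $Y\in\Om(a_2,a_3)$ has at most $N$ particles.
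\item[(C)] $u_{23}=q^{-K}$ with $K\in\Z_{\ge0}$. Almost surely $X$ lies in $\Om(a_2,a_3)$ and has at most $K$ holes on these two paths.
\item[(S)] $t=q$, $\ka<0$, $a_0,a_1>0>a_2,a_3$, and the numbers
$$
\theta_1=|\log_q(a_0/a_1)|,\quad \theta_2=|\log_q(a_2/a_3)|,\quad \theta_3=\operatorname{dist}(\log_q\chi,2\Z)
$$
satisfy
\begin{equation}\label{triangle}
|\theta_1-\theta_2|<\theta_3<\theta_1+\theta_2<2-\theta_3 .
\end{equation}
\end{itemize}

{\rm(iii)} Conversely, {\rm(S)} implies $h_\la>0$ for all $\la$. The measure is then a determinantal measure on the subsets of $\bigsqcup_{i=0}^3a_iq^{\Z_{\ge0}}$.
\end{theorem}

The inequalities \eqref{triangle} say that $\pi\theta_1,\pi\theta_2,\pi\theta_3$ are the sides of a spherical triangle, so we call (S) the \emph{spherical series}. In the cases (R) and (C) some norms vanish. Hence the scalar product is positive definite exactly on the spherical series, and never when $t\ne q$. The admissible parameters of \cite{CO} belong to (C). Within (R) and (C) we leave the criterion in the form $h_\la\ge0$ and do not list its solutions.

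Sections \ref{sect5} and \ref{sect6} deal with the three lower families. Real parameters for them are defined there.

\begin{theorem}\label{thmB}
For real parameters, the big $q$-Jacobi, $q$-Meixner and Al-Salam--Carlitz symmetric functions have an orthogonality measure if and only if their squared norms \eqref{hJ}, \eqref{hM}, \eqref{hA}, respectively, are nonnegative.
\end{theorem}

The measures are obtained by limit transitions along the scheme (Theorems \ref{thmJ} and \ref{thmM}). For $t=q$, Theorem \ref{thmM} contains the statements announced in \cite[Sections 5 and 6]{CO}, with convergence in total variation in place of weak convergence.

\section{Interpolation and Koornwinder polynomials}\label{sect2}

Let $\Sym_{\le d}$ be the space of symmetric functions of degree at most $d$. For $N\ge d$ we identify it with the corresponding space of symmetric polynomials in $N$ variables. Limits of symmetric polynomials and functions are taken in these finite-dimensional spaces, as in \cite{CO}. The algebraic identities of this section are rational in all parameters, including $q$ and $t$.

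\subsection{Interpolation functions of type A}\label{sect2.1}

The following facts are due to Knop, Okounkov and Sahi; see the summary in \cite[Section 2]{O2}. For $\ell(\mu)\le N$ there is a symmetric polynomial $I_{\mu|N}$ with top component $P_\mu$ such that, for $|\nu|\le|\mu|$ and $\ell(\nu)\le N$, its value at $(q^{-\nu_i}t^{i-1})_{i\le N}$ is nonzero exactly when $\nu=\mu$. By stability, there is $I_\mu\in\Sym$ with top component $P_\mu$ and
\begin{equation}\label{stable}
I_\mu(z_1,\dots,z_N,t^N,t^{N+1},\dots)=\begin{cases}I_{\mu|N}(z_1,\dots,z_N),&\ell(\mu)\le N,\\0,&\ell(\mu)>N.\end{cases}
\end{equation}
Put $\omega_\nu=(q^{-\nu_i}t^{i-1})_{i\ge1}$. By triangularity, an element of $\Sym_{\le d}$ is determined by its values at the nodes $\omega_\nu$ with $|\nu|\le d$, and these values are arbitrary.

\subsection{Koornwinder polynomials}

Let $K_{\la|N}$ be the monic Koornwinder polynomials \cite{K} in $z_1,\dots,z_N$, with parameters $q,t,t_0,\dots,t_3$. They are symmetric in the $t_r$. Let $\E_N$ be their moment functional. Let $\bar P^*_\mu$ be Okounkov's $BC$-type interpolation polynomial. It is a symmetric polynomial in the $z_i+z_i^{-1}$, with top component $P_\mu$, which vanishes at $z_i=t_0q^{\nu_i}t^{N-i}$ for $|\nu|<|\mu|$.

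In this subsection $u_{ij}=t^{N-1}t_it_j$ and $\chi=t^{2N-2}t_0t_1t_2t_3$. We use Okounkov's binomial formula \cite[Theorem 7.1]{Ok}, the Kadell-type integral, and the norm formula, in the form given in \cite[Section 5]{R}:
\begin{gather}
K_{\la|N}=\sum_{\mu\subseteq\la}(t_0t^{N-1})^{|\mu|-|\la|}\,\frac{(t^N)_\la}{(t^N)_\mu}\,\si_{\la\mu}\,\bar P^*_\mu,\label{K1}\\
\E_N(\bar P^*_\mu)=(-t_0t^{N-1})^{-|\mu|}\,\frac{\pi_\mu}{\nabla_\mu}\,\frac{(t^N,u_{01},u_{02},u_{03})_\mu}{(\chi)_\mu},\label{K2}\\
\E_N(K_{\la|N}K_{\mu|N})=\de_{\la,\mu}\,G_\la(\chi)\,(t^N,\chi t^{-N})_\la\prod_{i<j}(u_{ij})_\la .\label{K3}
\end{gather}
Here
\begin{equation}\label{sigma}
\si_{\la\mu}=\frac{\pi_\la}{\pi_\mu}\,\frac{b_{\la\mu}(\chi)}{C^+_\la(\chi/q)}\prod_{r=1}^3\frac{(u_{0r})_\la}{(u_{0r})_\mu},\qquad \si_{\la\la}=1,
\end{equation}
and $b_{\la\mu}(\chi)$ is $C^+_\mu(\chi/q)$ times the binomial coefficient $\genfrac[]{0pt}{}{\la}{\mu}_{q,t,s}$ of \cite{R}, with $s^2=\chi/q$. We only need that $b_{\la\mu}$ is a real polynomial of degree at most $|\mu|$, independent of $N$. This is read off from the tableau formula for $\bar P^*_\mu$ and from its value at its own node; see \cite{Ok} and \cite[Section 3]{R}.

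\subsection{Big $q$-Jacobi polynomials}\label{sect2.3}

Fix $N$, put
$$
(t_0,t_1,t_2,t_3)=(\eps\ga,\eps\de,\al/\eps,\be/\eps),\qquad y_i=\eps(z_i+z_i^{-1}),
$$
and let $\eps\to0$. The polynomials $\eps^{|\la|}K_{\la|N}$ tend to Stokman's big $q$-Jacobi polynomials in $Y=(y_1,\dots,y_N)$; see \cite{SK} and \cite[Section 3]{O2}. Denote their moment functional by $\LL_N^{\al,\be;\ga,\de}$, or $\LL_N$. We need four properties.

\smallskip
(J1) Let $g=t^{N-1}\ga$ and $\chi=t^{2N-2}\al\be\ga\de$. The nodes of $\bar P^*_\mu$ tend to $y_i=g^{-1}q^{-\nu_i}t^{i-1}$, so \eqref{K2} becomes
$$
\LL_N\bigl(I_{\mu|N}(gY)\bigr)=(-1)^{|\mu|}\frac{\pi_\mu}{\nabla_\mu}\frac{(t^N,g\al,g\be)_\mu}{(\chi)_\mu}.
$$

(J2) The functional $\LL_N$ is invariant under
$$
(q,t;\al,\be;\ga,\de)\mapsto(q^{-1},t^{-1};\ga^{-1},\de^{-1};\al^{-1},\be^{-1}).
$$
Indeed, the polynomials are eigenfunctions of the operator \cite{S1}, \cite[Section 5.1]{O3}
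\begin{multline*}
\sum_i\Bigl[q^{-1/2}(\ga-y_i^{-1})(\de-y_i^{-1})\prod_{j\ne i}\frac{ty_i-y_j}{y_i-y_j}\,(T_i-1)\\
+q^{1/2}(\al^{-1}-y_i^{-1})(\be^{-1}-y_i^{-1})\prod_{j\ne i}\frac{t^{-1}y_i-y_j}{y_i-y_j}\,(T_i^{-1}-1)\Bigr],
\end{multline*}
where $T_i$ multiplies $y_i$ by $q$. Generically only the constants have eigenvalue zero, so $\LL_N$ is the unique normalized functional that kills the image of this operator. The operator is visibly invariant.

(J3) With $\Pi=\prod_i(1-y_i/\be)$,
$$
\LL_N^{\al,\be;\ga,\de}(\Pi F)=\LL_N^{\al,\be;\ga,\de}(\Pi)\;\LL_N^{\al,q\be;\ga,\de}(F),
$$
and likewise for $\al$. Indeed, replacing $t_3$ by $qt_3$ multiplies the Koornwinder density by $\prod_i(1-t_3z_i)(1-t_3/z_i)$, which is proportional to $\prod_i(1+\eps^2/\be^2-y_i/\be)$.

(J4) If $\al>0>\be$ and $\de=\bar\ga\notin\R$, then $\LL_N$ is integration against a probability measure on the $N$-particle configurations in $\Om(\al,\be)$. This is Stokman's theorem \cite{S1}, \cite{S2}; see also \cite[Section 5]{O2}. The weights are explicit products.

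\section{$q$-Racah symmetric functions}\label{sect3}

\subsection{Construction and formal orthogonality}

Let $\mathcal I_\mu$ be the image of $I_\mu$ under the substitution
$$
p_k\mapsto(\ka a_0)^k\Bigl(p_k-\frac{a_0^k}{1-t^k}\Bigr).
$$
With $u_{ij}$ and $\chi$ as in Section \ref{sect1.2}, define
\begin{equation}\label{Phi}
\Phi_\la=(\ka a_0)^{-|\la|}\sum_{\mu\subseteq\la}\si_{\la\mu}\,\mathcal I_\mu .
\end{equation}
Next take
\begin{equation}\label{scale}
\eps^2=t^{N-1}/\ka,\qquad t_r=a_r/\eps,\qquad x_i=\eps(z_i+z_i^{-1}),
\end{equation}
and let $\varphi_{\la|N}$ be $\eps^{|\la|}K_{\la|N}$, viewed as a polynomial in the $x_i$. With this choice, the two meanings of $u_{ij}$ and $\chi$ agree.

\begin{proposition}\label{prop3.A}
As $N\to\infty$, we have $\varphi_{\la|N}\to\Phi_\la$ and $\E_N\to\E$. The functions $\Phi_\la$ are symmetric in $a_0,\dots,a_3$, and they are real for real parameters. The relations \eqref{norm} hold, and
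\begin{equation}\label{moment}
\E(\mathcal I_\mu)=(-1)^{|\mu|}\frac{\pi_\mu}{\nabla_\mu}\frac{(u_{01},u_{02},u_{03})_\mu}{(\chi)_\mu}.
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $\eps^{|\mu|}\bar P^*_\mu$ has top component $P_\mu(x)$. For $|\nu|<|\mu|$ it vanishes at
$$
x_i=a_0q^{\nu_i}t^{N-i}+(\ka a_0)^{-1}q^{-\nu_i}t^{i-1},\qquad 1\le i\le N.
$$
The product of the two summands is $t^{N-1}/\ka$. Hence the $k$th power sum of this node tends to $a_0^k/(1-t^k)+(\ka a_0)^{-k}p_k(\omega_\nu)$. The limiting interpolation problem is nondegenerate by Section \ref{sect2.1}, so $\eps^{|\mu|}\bar P^*_\mu\to(\ka a_0)^{-|\mu|}\mathcal I_\mu$.

Since $\eps/(t_0t^{N-1})=1/(\ka a_0)$ and $(t^N)_\la\to1$, formula \eqref{K1} gives $\varphi_{\la|N}\to\Phi_\la$. The limits form a basis of each $\Sym_{\le d}$, so $\E_N\to\E$. Now \eqref{K2} gives \eqref{moment}. Formula \eqref{K3} gives \eqref{norm}, because
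$$
\eps^{2|\la|}(\chi t^{-N})_\la\to\bigl(-\chi/(\ka t)\bigr)^{|\la|}\nabla_\la .
$$
The symmetry is inherited from $K_{\la|N}$, and it implies reality.
\end{proof}

For $t=q$, $\ka=-1$, $a_i=-s_i$, the $\varphi_{\la|N}$ are the renormalized $q$-Racah polynomials of \cite[Section 3.4]{CO}. So the $\Phi_\la$ are their large-$N$ limits.\footnote{In comparing formulas with the arXiv version of \cite{CO}, two signs need care. For $x=v-v^{-1}$ the interpolation nodes are $s^{-1}q^{-i}-sq^i$. The exponent of $\nabla_\la$ in the $q$-Meixner norm is $-4$, as in \eqref{hM}.} Formula \eqref{moment} determines $\E$, as a rational function of $q,t,a,\ka$. It shows that $\E$ is invariant under the scaling $(X,a,\ka)\mapsto(sX,sa,s^{-2}\ka)$.

\subsection{Reduction to finitely many variables}

\begin{lemma}\label{lem3.B}
Let $u_{01}=t^N$ with $N\in\Z_{\ge0}$. For $F\in\Sym$, let $F^\flat(Y)$ be the polynomial in $N$ variables obtained by the substitution $p_k\mapsto p_k(Y)+(a_0^k+a_1^k)/(1-t^k)$. Then
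$$
\E(F)=\LL_N^{a_2,a_3;\,t/a_1,t/a_0}(F^\flat).
$$
\end{lemma}

\begin{proof}
Here $g=\ka a_0$, and $\chi$ has the same value on both sides. The polynomial $\mathcal I_\mu^\flat$ is the image of $I_\mu$ under $p_k\mapsto p_k(gY)+t^{Nk}/(1-t^k)$. By \eqref{stable}, it equals $I_{\mu|N}(gY)$ if $\ell(\mu)\le N$, and $0$ otherwise. In the second case $(t^N)_\mu=0$. Now compare \eqref{moment} with (J1).
\end{proof}

\subsection{Particle--hole duality}

In accordance with \eqref{flow}, define an automorphism $F\mapsto\wt F$ of $\Sym$ by
$$
\wt p_k=\frac{p_k(a)-(1-t^k)p_k}{1-q^k}.
$$

\begin{theorem}\label{thm3.C}
Put $\ka'=\ka/\chi$. Then $\E_{q,t;a;\ka}(\wt F)=\E_{t,q;a;\ka'}(F)$ for all $F\in\Sym$.
\end{theorem}

The dual parameters have $\chi'=1/\chi$ and $u'_{ij}=1/u_{kl}$, where $\{i,j,k,l\}=\{0,1,2,3\}$. So the duality preserves regularity and reality, and it preserves positivity of the functional.

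\begin{proof}
Treat all parameters as indeterminates. Put $r_k=(1-t^k)p_k$, and write $\mathcal E_{q,t;a;\ka}$ for $\E$ regarded as a functional on polynomials $f(r_1,r_2,\dots)$.

\smallskip
\textit{Step 1.} We claim that $\mathcal E_{q,t;a;\ka}=\mathcal E_{1/t,1/q;a;\ka}$. Replacing $(q,t)$ by $(1/t,1/q)$ and transposing diagrams preserves the contents of boxes. At the node $\omega_\nu$,
$$
r_k=1+(1-t^k)(q^{-k}-1)\sum_{\square\in\nu}w_\square^{-k},
$$
which is also preserved. By the vanishing properties, $I_\mu$ is preserved up to a scalar, as a polynomial in the $r_k$. Its top component takes the value $\pi_\mu$ at $r_1=r_2=\dots=1$, so $I_\mu/\pi_\mu$ is preserved exactly. The substitution $r_k\mapsto(\ka a_0)^k(r_k-a_0^k)$ defining $\mathcal I_\mu$ does not involve $q,t$. Finally, the right-hand side of \eqref{moment}, divided by $\pi_\mu$, depends on $q,t,\mu$ only through the contents. This proves the claim.

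\smallskip
\textit{Step 2.} We claim that
\begin{equation}\label{step2}
\mathcal E_{q,t;a;\ka}\bigl(f(p_k(a)-r_k)\bigr)=\mathcal E_{1/q,1/t;a;\ka'}\bigl(f(r_k)\bigr).
\end{equation}
Both sides are rational in $\ka$, so we may assume $\ka=t^N/(a_0a_1)$ with $N\ge1$. By Lemma \ref{lem3.B}, the left-hand side is the value of $\LL_N^{a_2,a_3;\,t/a_1,t/a_0}$ on
\begin{equation}\label{fY}
f\bigl(a_2^k+a_3^k-(1-t^k)p_k(Y)\bigr).
\end{equation}
By symmetry and scaling, the right-hand side is $\mathcal E_{1/q,1/t;a^*;\ka^*}(f(t^kr_k))$, where $a^*=(a_3,a_2,a_1,a_0)/t$ and $\ka^*=t^2\ka'$. Since $\ka^*a_0^*a_1^*=t^{-N}$, Lemma \ref{lem3.B} applies again. It gives the value of $\LL_N^{a_1/t,a_0/t;\,1/a_2,1/a_3}$, with bases $(1/q,1/t)$, on the same polynomial \eqref{fY}. The two values agree by (J2).

\smallskip
\textit{Step 3.} By Step 1, the right-hand side of \eqref{step2} equals $\mathcal E_{t,q;a;\ka'}(f(r_k))$. For the bases $(t,q)$ we have $r_k=(1-q^k)p_k$, and the theorem follows.
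\end{proof}

\section{Orthogonality measures for the $q$-Racah functions}\label{sect4}

In this section the parameters are real. If an orthogonality measure $M$ exists, then $h_\la=\int\Phi_\la^2\,dM\ge0$. By \eqref{norm}, the condition that all $h_\la\ge0$ is equivalent to \emph{positivity} of $\E$, that is, $\E(F^2)\ge0$ for all real $F$.

\subsection{Two lemmas}

The first lemma is standard.

\begin{lemma}\label{lem4.A}
Let $\E$ be a positive functional on $\Sym$ with $\E(1)=1$, and let $f_1,f_2,\dots$ be real free generators of $\Sym$. Suppose that $\E(f_n^{2r})\le c_n^{2r}$ for all $n,r\ge1$, with $c_n\ge0$. Then $\E$ has a unique representing probability measure on $\R^\infty$. It is carried by the compact set $\{|f_n|\le c_n,\ n\ge1\}$, and $\Sym$ is dense in its $L^2$ space.
\end{lemma}

\begin{proof}
Let $f=f_n$, let $F$ be real, and let $m=2^k$. Repeated use of the Cauchy--Schwarz inequality gives
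$$
\E(f^2F^2)\le\E(f^{2m}F^2)^{1/m}\,\E(F^2)^{1-1/m}\le c_n^2\,\E(F^4)^{1/(2m)}\,\E(F^2)^{1-1/m}.
$$
Letting $k\to\infty$, we see that multiplication by $f_n$ has norm at most $c_n$ for the form $\E(FG)$. The spectral theorem for commuting bounded self-adjoint operators gives a measure. For any representing measure, the moment bounds force $|f_n|\le c_n$ almost surely. Uniqueness and density follow from the Stone--Weierstrass theorem.
\end{proof}

\begin{lemma}\label{lem4.B}
Let $X$ and $\wt X$ be absolutely summable multisets of nonzero complex numbers that satisfy \eqref{flow}. Then they are the particles and the holes of $m$ paths from $b_1,\dots,b_m$.
\end{lemma}

\begin{proof}
The multisets $X\sqcup\wt X$ and $tX\sqcup q\wt X\sqcup\{b_1,\dots,b_m\}$ have equal power sums. So their entire functions $\prod(1-xz)$ coincide, and the multisets are equal. Hence there is an injection of $X\sqcup\wt X$ into itself which multiplies elements of $X$ by $t$, multiplies elements of $\wt X$ by $q$, and misses exactly $m$ elements, equal to $b_1,\dots,b_m$. A backward orbit cannot be infinite, because the moduli are bounded. The forward orbits of the $m$ missed elements are the required paths.
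\end{proof}

\subsection{The truncated cases}

\begin{proposition}\label{prop4.C}
Suppose that $\E$ is positive and that $u_{01}=t^N$ or $u_{23}=q^{-K}$, with $N,K\in\Z_{\ge0}$. Then there is a unique orthogonality measure. It has compact support, and it is carried by the configurations described in {\rm(R)} or {\rm(C)}, respectively.
\end{proposition}

\begin{proof}
First let $u_{01}=t^N$. For $N=0$, Lemma \ref{lem3.B} shows that $\E$ is evaluation at a point, so let $N\ge1$. Below, $e_n$ are the elementary symmetric functions, and the constants $C_i$ do not depend on $n$ or $r$. The idea is to estimate moments for parameters where Stokman's measure is available, and to carry the estimate over to our parameters by an inequality for polynomials.

\smallskip
\textit{Step 1.} Let $E_n(Y;\al,\be)$ be the image of $e_n$ under
$$
p_k\mapsto\frac{\al^k+\be^k-(1-t^k)p_k(Y)}{1-q^k}.
$$
It is a homogeneous polynomial of degree $n$ in $(Y,\al,\be)$, and $(\wt e_n)^\flat=E_n(Y;a_2,a_3)$. Put $d=2nr$ and
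$$
R(\al,\be,\ga,\de)=\ga^d\,(\chi)_{(d^N)}\;\LL_N^{\al,\be;\ga,\de}(E_n^{2r}),\qquad\chi=t^{2N-2}\al\be\ga\de,
$$
where $(d^N)$ is the rectangle with $N$ rows of length $d$. Expand $\ga^dE_n^{2r}$ in the polynomials $I_{\mu|N}(gY)$ with $|\mu|\le d$. The coefficients are polynomials in $\al,\be,\ga$ of degree at most $2d$, and each such $\mu$ lies in $(d^N)$. By (J1), $R$ is a polynomial of degree at most $C_1d$.

\smallskip
\textit{Step 2.} Write $\ga=\xi+i\eta$ and $\de=\xi-i\eta$, and consider the real cube $\al,-\be,\xi,\eta\in[1,2]$. There (J4) applies. For $Y\in\Om(\al,\be)$, by \eqref{flow}, $E_n$ is the value of $e_n$ on the holes. The $j$th hole of either path has modulus at most $2q^{j-1}$, so
$$
|E_n|\le\sum_{l+m=n}\frac{2^nq^{\binom l2+\binom m2}}{(q;q)_l(q;q)_m}\le C_2^n\,q^{n^2/4}.
$$
The factor $(\chi)_{(d^N)}$ is bounded on the cube, uniformly in $d$. Hence $|R|\le(C_3^nq^{n^2/4})^{2r}$ on the cube.

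\smallskip
\textit{Step 3.} By Bernstein's inequality, a polynomial of degree $D$ that is bounded by $1$ on an interval is bounded by $\varrho^D$ at a given complex point, where $\varrho$ depends only on the interval and the point. Apply this to the four variables $\al,\be,\xi,\eta$ in turn. We get $|R|\le(C_4^nq^{n^2/4})^{2r}$ at the point $(\al,\be,\ga,\de)=(a_2,a_3,t/a_1,t/a_0)$. At this point $(\chi)_{(d^N)}$ is bounded away from zero, by regularity. Lemma \ref{lem3.B} now gives
$$
\E(\wt e_n^{\,2r})\le\bigl(C_5^n\,q^{n^2/4}\bigr)^{2r}.
$$
By Lemma \ref{lem4.A} there is a unique orthogonality measure, and almost surely $|\wt e_n|\le C_5^nq^{n^2/4}$ for all $n$.

\smallskip
\textit{Step 4.} Thus $\sum_n\wt e_n(-z)^n$ is almost surely an entire function of order zero. By Hadamard's theorem it equals $\prod_{x\in\wt X}(1-xz)$ for an absolutely summable multiset $\wt X$, and $\wt p_k=p_k(\wt X)$.

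Let $F_n$ be the image of $e_n$ under $p_k\mapsto p_k-(a_0^k+a_1^k)/(1-t^k)$. For $n>N$ we have $F_n^\flat=0$, so $\E(F_n\overline{F_n})=0$ and $F_n=0$ almost surely. Therefore
$$
p_k=p_k(Y)+\frac{a_0^k+a_1^k}{1-t^k}
$$
for a multiset $Y$ of at most $N$ nonzero numbers. By the definition of $\wt p_k$, the pair $(Y,\wt X)$ satisfies \eqref{flow} with starting points $a_2,a_3$. Lemma \ref{lem4.B} gives (R).

\smallskip
\textit{Step 5.} Now let $u_{23}=q^{-K}$. The dual parameters satisfy $u'_{01}=q^K$, so the case just proved applies to them, with bases $(t,q)$. By Theorem \ref{thm3.C}, the automorphism $F\mapsto\wt F$ puts the orthogonality measures of the two systems in bijection. Exchanging $q$ and $t$ exchanges particles and holes. This turns (R) into (C).
\end{proof}

\begin{remark}\label{rem4.D}
The proof identifies the law of the holes in case (C). It represents the $K$-variate big $q$-Jacobi functional $\LL_K^{a_2,a_3;\,q/a_1,q/a_0}$ with bases $(t,q)$. If $a_2>0>a_3$ and $a_1=\bar a_0\notin\R$, this law is Stokman's measure (J4), and $\E$ is positive for every $t$. For $t=q$, the holes $y_1,\dots,y_K$ of the corresponding measure of \cite{CO} therefore have probability proportional to
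$$
\prod_{i<j}(y_i-y_j)^2\prod_{i=1}^K|y_i|\,\frac{(qy_i/a_2,\,qy_i/a_3;q)_\infty}{(qy_i/a_0,\,qy_i/a_1;q)_\infty}.
$$
\end{remark}

\subsection{Positivity without truncation}

For $t=q$, formula \eqref{norm} reads $h_\la=\prod_{(i,j)\in\la}\rho(j-i)$, where
\begin{equation}\label{rho}
\rho(n)=-\frac{\chi q^{n-1}}{\ka}\,\frac{\prod_{i<j}(1-u_{ij}q^n)}{(1-\chi q^{2n-1})(1-\chi q^{2n})^2(1-\chi q^{2n+1})}.
\end{equation}

\begin{proposition}\label{prop4.E}
Suppose that all $h_\la\ge0$ and that no $u_{ij}$ belongs to $t^{\Z_{\ge0}}\cup q^{\Z_{\le0}}$. Then {\rm(S)} holds after a permutation of the $a_i$. Conversely, {\rm(S)} implies $\rho(n)>0$ for all $n\in\Z$.
\end{proposition}

\begin{proof}
Let $H(m,n)=h_{(m,1^{n-1})}$ for $m,n\ge1$. The boxes of a hook have contents in $q^{\Z_{\ge0}}\cup t^{\Z_{\le0}}$, so the assumptions give $H(m,n)>0$.

\smallskip
\textit{Step 1.} For large $m$, the ratio $H(m+1,1)/H(m,1)$ has the sign of $-\chi/\ka$. For large $n$, the ratio $H(1,n+1)/H(1,n)$ has the sign of $-\chi^4/\ka$. Indeed, in both cases the ratio of the factors $G_\la$ is eventually positive, while $\prod_{i<j}(1-u_{ij}w)$ tends to $1$ as $w\to0$ and is asymptotic to $\chi^3w^6$ as $w\to\infty$. Hence $\ka<0$ and $\chi>0$.

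\smallskip
\textit{Step 2.} We show that $t=q$. Consider
$$
\frac{H(m+1,n+1)\,H(m,n)}{H(m+1,n)\,H(m,n+1)}>0 .
$$
The factors $C^-$ are positive. All other factors cancel, except those attached to the box $(1,1)$ in $C^+$. With $w=\chi q^mt^{-n}$, these contribute
$$
\frac{(1-wq/t)(1-wt)(1-w/q)}{(1-wt/q)(1-w/t)(1-wq)}.
$$
This has the sign of $\prod_{s\in\{q,t,q/t\}}(1-ws)(1-w/s)$. So it is negative whenever
$$
|\log w|<\ell:=\min\bigl(|\log q|,\,|\log t|,\,|\log(q/t)|\bigr).
$$
Suppose $t\ne q$, so that $\ell>0$. The set $\{m\log q-n\log t: m,n\ge1\}$ is either dense in $\R$ or equal to the lattice generated by $\log q$ and $\log t$, whose spacing is at most $\ell$. In both cases some $m,n$ give $|\log w|<\ell$. This is a contradiction.

\smallskip
\textit{Step 3.} Now $t=q$, and the positivity of the $H(m,n)$ means that $\rho(n)>0$ for all $n\in\Z$. It remains to solve these inequalities when $\ka<0<\chi$. Put $n_0=-\frac12\log_q\chi$. By regularity $0<\theta_3<1$, and the values of $|n-n_0|$ are
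$$
\theta_3/2<1-\theta_3/2<1+\theta_3/2<\cdots.
$$
The denominator in \eqref{rho} is negative exactly at the first of these. So we need $Q(n)=\prod_{i<j}(1-u_{ij}q^n)$ to be negative at the integer nearest to $n_0$, and positive at all other integers.

If $a_1=\bar a_0\notin\R$, then $u_{01}<0$ and $u_{23}=\chi/u_{01}<0$, and the other four $u_{ij}$ split into conjugate pairs. Then $Q\ge0$. If the $a_i$ are real and of one sign, then $Q>0$. Since $\chi>0$, the only remaining possibility is $a_0,a_1>0>a_2,a_3$, up to a permutation.

In this case $u_{01},u_{23}<0$, the other $u_{ij}$ are positive, and $u_{02}u_{13}=u_{03}u_{12}=\chi$. The product $(1-u_{02}q^n)(1-u_{13}q^n)$ is negative exactly when $|n-n_0|<\frac12|\log_q(u_{02}/u_{13})|$, and similarly for the pair $u_{03},u_{12}$. The two radii are $|\theta_1-\theta_2|/2$ and $(\theta_1+\theta_2)/2$, in some order. So $Q(n)<0$ when $|n-n_0|$ is strictly between them, and $Q(n)>0$ when it is outside the closed interval they bound. The required signs are therefore equivalent to \eqref{triangle}.
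\end{proof}

\subsection{The spherical series}

Assume (S). By \eqref{triangle}, $0<\theta_1,\theta_2<1$, so the four progressions in $\Delta=\bigsqcup_ia_iq^{\Z_{\ge0}}$ are disjoint. Put
$$
\tau(n)=\frac{e_1(a)-\ka q^ne_3(a)}{(1-q)(1-\chi q^{2n})}.
$$
Let $J$ be the Jacobi matrix on $\ell^2(\Z)$ with
$$
J_{n,n}=\tau(n+1)-\tau(n),\qquad J_{n-1,n}=J_{n,n-1}=\sqrt{\rho(n)}.
$$
Its entries are $O(q^{|n|/2})$, so $J$ is self-adjoint and of trace class. Its eigenvalues are simple, because the Wronskian of two eigenvectors with the same eigenvalue is constant and tends to zero. Let $\psi_x$ be a real unit eigenvector with eigenvalue $x$.

\begin{theorem}\label{thm4.F}
The nonzero eigenvalues of $J$ are exactly the points of $\Delta$. The determinantal measure on subsets of $\Delta$ with correlation kernel
$$
\mathcal K(x,y)=\sum_{n<0}\psi_x(n)\psi_y(n)
$$
is the unique orthogonality measure.
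\end{theorem}

\begin{proof}
\textit{Step 1.} For $t=q$ we have
$$
\varphi_{\la|N}=\frac{\det[\phi_{\la_i+N-i}(x_j)]}{\prod_{i<j}(x_i-x_j)},
$$
where $\phi_m$ are the monic Askey--Wilson polynomials with the parameters and variable \eqref{scale}. Their recurrence \cite[Section 14.1]{KLS} reads
$$
x\phi_{N+n}=\phi_{N+n+1}+b_N(n)\phi_{N+n}+\rho_N(n)\phi_{N+n-1},\qquad n\ge-N,
$$
with
\begin{gather*}
b_N(n)=(1-q^{N+n+1})\tau(n+1)-(1-q^{N+n})\tau(n),\\
\rho_N(n)=(1-q^{N+n})(1-\chi^{-1}q^{N-n})\rho(n).
\end{gather*}
Let $J_N$ be the tridiagonal matrix of this recurrence, and let $f(x)=\prod_{j=1}^r(1-\zeta_jx)$. Expand $\det[f(x_j)\phi_{N-i}(x_j)]$ by the Cauchy--Binet formula and take the coefficient of $\varphi_{\emptyset|N}$. This gives
\begin{equation}\label{minor}
\E_N\Bigl(\prod_{i=1}^Nf(x_i)\Bigr)=\det\bigl[f(J_N)_{m,n}\bigr]_{-N\le m,n<0}.
\end{equation}

\textit{Step 2.} Only the entries of $J_N$ with indices in $[-N,r]$ matter in \eqref{minor}. For large $N$ we have $\rho_N(n)>0$ for $-N<n\le r$. So a diagonal conjugation, which does not change the minor, makes this block symmetric. Its entries converge to those of $J$ and are $O(q^{|n|/2})$ uniformly in $N$. Hence, extended by zero, it converges in trace norm to the block of $J$ with indices at most $r$.

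Let $P$ be the projection onto $\ell^2(\Z_{<0})$. It follows that the right-hand side of \eqref{minor} tends to $\det(1+(f(J)-1)P)$, locally uniformly in the $\zeta_j$. By Proposition \ref{prop3.A}, we obtain an identity of power series:
\begin{equation}\label{fredholm}
\sum_{n_1,\dots,n_r\ge0}\E(e_{n_1}\cdots e_{n_r})\prod_{j=1}^r(-\zeta_j)^{n_j}=\det\bigl(1+(f(J)-1)P\bigr).
\end{equation}

\textit{Step 3.} The kernel $\mathcal K$ is the matrix of $P$ in the eigenbasis of $J$. By the Macchi--Soshnikov theorem \cite{So}, it defines a determinantal measure $M$ on subsets $X$ of the set of nonzero eigenvalues. The expectation of $\prod_{x\in X}f(x)$ under $M$ is the right-hand side of \eqref{fredholm}. So $M$ is an orthogonality measure. It is unique by Lemma \ref{lem4.A}, since $|p_k(X)|\le\operatorname{tr}|J|^k$. An eigenvector cannot vanish on a half-line, so every nonzero eigenvalue $x$ satisfies
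\begin{equation}\label{density}
0<M(x\in X)=\mathcal K(x,x)<1.
\end{equation}

\textit{Step 4.} The dual functional is positive and has no truncation. So the dual parameters satisfy (S) too, by Proposition \ref{prop4.E}, and Step 3 gives their unique measure $M'$. By Theorem \ref{thm3.C}, under $M$ the numbers $\wt p_k$ are the power sums of a summable set $\wt X$ with law $M'$. Lemma \ref{lem4.B} shows that $X\sqcup\wt X=\Delta$ almost surely. By \eqref{density}, every nonzero eigenvalue of $J$ lies in $\Delta$. A point of $\Delta$ that was not an eigenvalue would belong to $\wt X$ almost surely, which contradicts \eqref{density} for $M'$.
\end{proof}

\begin{remark}
For $a=(1,q^{1/2},-1,-q^{1/2})$ and $\ka=-q^{-1/4}$, all three $\theta_i$ equal $1/2$. The diagonal of $J$ vanishes, and
$$
\rho(n)=\frac{q^{n-1/4}}{(1+q^{n-1/4})(1+q^{n+3/4})}.
$$
Telescoping gives $\operatorname{tr}J^2=2\sum_n\rho(n)=2/(1-q)$, in agreement with the spectrum $\{\pm q^{k/2}:k\ge0\}$.
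\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
The necessity of $h_\la\ge0$ was noted above. Assume this condition. If some $u_{ij}$ lies in $t^{\Z_{\ge0}}\cup q^{\Z_{\le0}}$, permute the $a_i$ and apply Proposition \ref{prop4.C}. Otherwise apply Proposition \ref{prop4.E} and Theorem \ref{thm4.F}, which also give (iii). In each case the measure has compact support, so $\Sym$ is dense in $L^2$. The claim about the basis now follows from \eqref{norm}.
\end{proof}

\section{Big $q$-Jacobi symmetric functions}\label{sect5}

Take nonzero $\al,\be,c,d$ such that $\chi=cd\al\be$ is regular. Put $a=(c/\ka,d/\ka,\al,\be)$ and let $\ka\to\infty$. By \eqref{Phi}, the functions $\Phi_\la$ converge to
\begin{equation}\label{PhiJ}
\Phi^J_\la=c^{-|\la|}\sum_{\mu\subseteq\la}\si_{\la\mu}\,I_\mu(cX),
\end{equation}
where $(u_{01},u_{02},u_{03})=(0,c\al,c\be)$ in \eqref{sigma}. The moment functionals converge as well. So the $\Phi^J_\la$ are formally orthogonal, with squared norms
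\begin{equation}\label{hJ}
h^J_\la=(cd\al^2\be^2/t)^{|\la|}\,\nabla_\la^2\,G_\la(\chi)\,(c\al,d\al,c\be,d\be)_\la .
\end{equation}
The parameters $a,b$ of \cite{CO} are $q/\al$ and $q/\be$. We call the parameters \emph{real} if both $\{\al,\be\}$ and $\{c,d\}$ are stable under conjugation. The case $\al>0>\be$, $d=\bar c\notin\R$ of the existence statement below is due to Olshanski \cite{O2}, \cite{O3}.

\begin{theorem}\label{thmJ}
Let the parameters be real, with $h^J_\la\ge0$ for all $\la$. Then the $\Phi^J_\la$ have a unique orthogonality measure $M^J_{\al,\be}$, and it is carried by $\Om(\al,\be)$. It is the weak limit of the $q$-Racah measures in each of the following regimes:
\begin{itemize}
\item $\chi>0$ and $\ka\al\be\to-\infty$;
\item $\chi<0$ and $\ka=cd\,t^{-N}$, $N\to\infty$;
\item $\chi<0$ and $\ka=q^{-K}/(\al\be)$, $K\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Before the limit, the parameters are real, and
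$$
h_\la=h^J_\la\prod_{\square\in\la}(1-u_{01}w_\square)\bigl(1-(u_{23}w_\square)^{-1}\bigr).
$$
The product is nonnegative in each regime. In the first, $u_{01},u_{23}<0$. In the second, $u_{01}=t^N$ and $u_{23}<0$, so the product is positive if $\ell(\la)\le N$ and zero otherwise. In the third, $u_{23}=q^{-K}$ and $u_{01}<0$, so it is positive if $\la_1\le K$ and zero otherwise.

Theorem \ref{thmA} gives measures on $\Om(c/\ka,d/\ka,\al,\be)$. The first two paths contribute $o(1)$ to each $p_k$, uniformly. So these measures live on a fixed compact subset of $\R^\infty$, and their moments converge. They therefore converge weakly to an orthogonality measure carried by $\Om(\al,\be)$. Uniqueness follows from Lemma \ref{lem4.A}.
\end{proof}

Note that $\Om(\al,q\be)\subset\Om(\al,\be)$, since a path from $\be$ may begin with a hole.

\begin{lemma}\label{lem5.B}
Let $\al,\be\in\R$ and $\chi<0$. Suppose that Theorem \ref{thmJ} applies to both $(\al,\be)$ and $(\al,q\be)$, with the same $c,d$. Then, for some constant $Z$,
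$$
\prod_{x\in X}(1-x/\be)\cdot M^J_{\al,\be}(dX)=Z\,M^J_{\al,q\be}(dX).
$$
The same holds with the roles of $\al$ and $\be$ exchanged.
\end{lemma}

\begin{proof}
Use the second regime, which is of type (R). By Lemma \ref{lem3.B}, the law of $Y$ represents $\LL_N^{\al,\be;\ga,\de}$ with $\ga=ct^{1-N}$ and $\de=dt^{1-N}$. These laws live on the compact set $\Om(\al,\be)$ and converge weakly to $M^J_{\al,\be}$. The same holds for $(\al,q\be)$. The function $\prod_{x\in X}(1-x/\be)$ is continuous on $\Om(\al,\be)$, so we may pass to the limit in (J3). The Stone--Weierstrass theorem completes the proof.
\end{proof}

\section{$q$-Meixner and Al-Salam--Carlitz symmetric functions}\label{sect6}

\subsection{Construction and formal orthogonality}

In \eqref{PhiJ}, the coefficient $\si_{\la\mu}$ is a polynomial of degree at most $|\la|$ in each of $\al$ and $\be$, divided by $C^+_\la(cd\al\be/q)$. Dividing both by $(\al\be)^{|\la|}$, we see that $\Phi^J_\la$ extends continuously, as a function of $(1/\al,1/\be)$, to the two coordinate axes. The top term is still $P_\la$, so the moment functional extends continuously too.

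The value at $1/\be=0$ is the \emph{$q$-Meixner function} $\Phi^M_\la$. The value at $1/\al=1/\be=0$ is the \emph{Al-Salam--Carlitz function} $\Phi^A_\la$. By \eqref{hJ}, these two bases are formally orthogonal, with squared norms
\begin{align}
h^M_\la&=\frac{C^-_\la(q)}{C^-_\la(t)}\,(qc^2d^2\al^2)^{-|\la|}\,\nabla_\la^{-4}\,(c\al,d\al)_\la,\label{hM}\\
h^A_\la&=\frac{C^-_\la(q)}{C^-_\la(t)}\,(qcd)^{-|\la|}\,\nabla_\la^{-2}.\label{hA}
\end{align}
Here \emph{real} parameters means that $\al\in\R$ and that $\{c,d\}$ is stable under conjugation. All $h^M_\la$ are nonnegative if and only if all $(c\al,d\al)_\la$ are. All $h^A_\la$ are nonnegative if and only if $cd>0$.

\subsection{Orthogonality measures}

Fix real parameters. Call a nonzero $\be\in\R$ \emph{compatible} with $(c,d)$ if
$$
(cd)^{|\la|}\,(c\be q^{-n},d\be q^{-n})_\la\ge0\qquad\text{for all $\la\in\Y$ and $n\ge0$.}
$$
If $c,d\notin\R$, every $\be$ is compatible. If $c,d$ are real and of one sign, then $\be$ is compatible whenever the closed interval between $c\be$ and $d\be$ avoids $q^\Z t^\Z$. For $t=q$ these two cases cover the grids considered in \cite[Sections 5 and 6]{CO}.

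\begin{lemma}\label{lem6.A}
There are compatible numbers of both signs.
\end{lemma}

\begin{proof}
We may assume that $c,d$ are real. Fix a sign. If neither $c$ nor $d$ has this sign, then every $\be$ of this sign is compatible. Otherwise we may assume that $c$ has this sign and that either $d/c\ge1$ or $d/c<0$. Take $\be=1/c$. If $\la_1>n$, then $(q^{-n})_\la=0$. If $\la_1\le n$, then $q^{-n}w_\square>1$ for every box of $\la$. So $1-q^{-n}w_\square$ and $cd\,(1-(d/c)q^{-n}w_\square)$ are both negative.
\end{proof}

\begin{theorem}\label{thmM}
{\rm(i)} Let $h^M_\la\ge0$ for all $\la$, and let $\be$ be compatible, with $cd\al\be<0$. As $n\to\infty$, the measures $M^J_{\al,\be q^{-n}}$ converge in total variation to an orthogonality measure $M^M_{\al,\be}$ for the functions $\Phi^M_\la$. It is carried by $\bigcup_n\Om(\al,\be q^{-n})$.

{\rm(ii)} Let $cd>0$, and let $\al>0>\be$ both be compatible. As $m\to\infty$, the measures $M^M_{\al q^{-m},\be}$ converge in total variation to an orthogonality measure $M^A_{\al,\be}$ for the functions $\Phi^A_\la$. It is carried by $\bigcup_{m,n}\Om(\al q^{-m},\be q^{-n})$.
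\end{theorem}

\begin{proof}
Let $n\ge0$, and let $m=0$ in (i) and $m\ge0$ in (ii). For the parameters $(\al q^{-m},\be q^{-n})$ we have $\chi<0$, so the norms \eqref{hJ} are nonnegative by our assumptions. Let $M_{m,n}$ be the measure of Theorem \ref{thmJ}. By continuity in $(1/\al,1/\be)$, the integrals $\int F^2\,dM_{m,n}$ are bounded in $m,n$ for each real $F\in\Sym$.

\smallskip
\textit{Step 1.} Put $\|X\|=\sum_{x\in X}|x|$. Along a path, each particle has modulus at most $t$ times that of the previous one. Hence $\|X\|\le2(1-t)^{-1}p_2(X)^{1/2}$. So for each small $\eta>0$ there is $R$ such that the set $B=\{\|X\|\le R\}$ has $M_{m,n}(B)\ge1-\eta$ for all $m,n$.

\smallskip
\textit{Step 2.} For $m'\ge m$ and $n'\ge n$, iterating Lemma \ref{lem5.B} gives $W\,M_{m',n'}=Z\,M_{m,n}$. Here $Z$ is a constant and
$$
W(X)=\prod_{x\in X}\ \prod_{k=m+1}^{m'}(1-q^kx/\al)\prod_{k=n+1}^{n'}(1-q^kx/\be).
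$$
We have $|W-1|\le\eta$ on $B$, uniformly in $m',n'$, once $n$ is large in (i), or once $m$ and $n$ are large in (ii). Integrating over $B$ gives $Z=1+O(\eta)$. Consequently
$$
\|M_{m',n'}-M_{m,n}\|_{TV}=O(\eta).
$$

\textit{Step 3.} Thus $M_{0,n}$ is a Cauchy sequence in (i). In (ii), the limits $M^M_{\al q^{-m},\be}$ exist by (i). Letting $n=n'\to\infty$ in Step 2 shows that they form a Cauchy sequence too. The bound on $\int F^2\,dM_{m,n}$ gives uniform integrability, so the integral of every $F\in\Sym$ passes to each limit. Hence the limits represent the $q$-Meixner and Al-Salam--Carlitz functionals. The claims about supports follow from convergence in total variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Nonnegativity of the norms is clearly necessary. It is sufficient by Theorem \ref{thmJ} for the big $q$-Jacobi family, and by Lemma \ref{lem6.A} and Theorem \ref{thmM} for the other two.
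\end{proof}

\end{document}
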